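\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dP}{\mathbb P}
\newcommand{\dE}{\mathbb E}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf 1}
\newcommand{\DKL}{D_{\mathrm{KL}}}
\newcommand{\dL}{d_{\mathrm L}}

\title{A short proof of the large deviation principle\\
for the spectrum of heavy-tailed matrices}
\author{Claude}
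\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Hermitian random matrices with sparse or heavy-tailed independent
entries, and weighted random graphs with prescribed degrees. Bordenave, Guionnet
and Male proved that their empirical spectral distribution satisfies a large
deviation principle at speed $n$. We give a short self-contained proof, under
weaker assumptions on the entries. It rests on one elementary count, that of the
graphs on which a message-passing algorithm with a finite alphabet has a given
output. The same count yields the large deviation principle for the neighborhood
distribution, with an explicit entropy.
\end{abstract}

\section{Introduction}

\subsection{Large deviations of the spectrum at speed $n$}

\paragraph{Background}
The empirical spectral distribution (ESD) of a Hermitian matrix $Y$ of size $n$
is $L_Y=\frac1n\sum_k\delta_{\lambda_k(Y)}$. It lies in $\cP(\dR)$, and all
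spaces of probability measures carry the weak topology. Random variables $X_n$
satisfy a large deviation principle (LDP) with speed $n$ and good rate function
$I$ if $I$ has compact level sets and, for each Borel set $B$, the limit points
of $\frac1n\ln\dP(X_n\in B)$ lie between $-\inf_{B^\circ}I$ and
$-\inf_{\bar B}I$.

The cost of an atypical ESD depends on the law of the entries. The speed is $n^2$
for Gaussian matrices \cite{BG97}, $n^{1+\alpha/2}$ for stretched exponential
tails \cite{BC14}, and $n^2p$ for sparse Wigner matrices of density
$p\gg(\ln n)/n$ \cite{Aug}. Bordenave, Guionnet and Male \cite{BGM} settled the
regime of speed $n$, where each row has $O(1)$ entries of order one. Our purpose
is to prove their spectral theorems from scratch.

\paragraph{Heavy-tailed and sparse Wigner matrices}
Let $Y_n=(Y_{uv})$ be Hermitian of size $n$. The entries above the diagonal are
iid, with a law $\gamma_n$ invariant under complex conjugation, and the diagonal
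entries are independent. We make two assumptions.
\begin{enumerate}
\item[(H1)] There is a measure $\Lambda$ on $\dC\setminus\{0\}$, finite outside
each neighborhood of $0$, such that $n\int f\,d\gamma_n\to\int f\,d\Lambda$ for
all bounded continuous $f$ vanishing near $0$.
\item[(H2)] $\lim_{\eps\to0}\limsup_n n\int_{|z|\le\eps}|z|^2d\gamma_n=0$, and
$\max_v\dP(|Y_{vv}|>\eps)\to0$ for each $\eps>0$.
\end{enumerate}

\begin{theorem}\label{th:HT}
Under {\rm(H1)} and {\rm(H2)}, $L_{Y_n}$ satisfies an LDP in $\cP(\dR)$ with
speed $n$ and a good rate function $J_\Lambda$, which has a unique minimizer.
\end{theorem}

This contains \cite[Theorems 1.1 and 1.3]{BGM}. The first is the case
$\gamma_n=(1-d/n)\delta_0+(d/n)\gamma$ with zero diagonal. The second assumes
$n\gamma_n(B)\to\Lambda(B)$ for all Borel sets $B\not\ni0$, which implies (H1).
It also assumes $n\dP(|Y_{uv}|\ge t)\le c_0t^{-\alpha}$ for all $u,v$ and
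$t\le1$, with $\alpha<2$, which implies (H2). L\'evy matrices are the main
example.

\paragraph{Weighted graphs with prescribed degrees}
Take a uniform simple graph on $[n]=\{1,\dots,n\}$ with a given degree sequence.
Assume that the degrees are positive and bounded uniformly in $n$, and that their
empirical law converges to $\pi$. Put iid weights on the edges, with a law
$\gamma\in\cP(\dC)$ invariant under conjugation, and let $Z_n$ be the resulting
Hermitian matrix. The next statement is \cite[Theorem 1.2]{BGM}.

\begin{theorem}\label{th:deg}
$L_{Z_n}$ satisfies an LDP in $\cP(\dR)$ with speed $n$ and a good rate function
$J_{\gamma,\pi}$, which has a unique minimizer.
\end{theorem}

Both rate functions are contractions of the entropy defined in
\eqref{eq:I}--\eqref{eq:Sigma}.

\subsection{The method and earlier work}

As in \cite{BGM}, the spectral theorems come from an LDP for the neighborhood
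distribution of a marked graph, Theorem \ref{th:local} below. In \cite{BGM}, the
case of finitely many marks is imported from \cite{BC15,DA,BBS}. It is extended
to real marks by mixtures and discretization, and transferred to the spectrum
through a continuity theorem based on \cite{BC14}. The related results of
\cite{BOPR,RY} also start from \cite{BC15,DA}. At the root of all of them is the
colored configuration model of Bordenave and Caputo \cite{BC15}. There, the model
is conditioned to have no short cycles, and its input comes from Galton--Watson
trees with a prescribed neighborhood law.

We use none of these results. In place of neighborhoods we count the outputs of
a message-passing algorithm which rounds the marks and caps the multiplicities.
This has three effects.
\begin{itemize}
\item The messages are the unique solution of a local equation on \emph{every}
graph. Hence the count is exact, and needs no condition on cycles.
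\item The alphabet is finite, whatever the degrees and the marks. Hence the upper
bound is Sanov's theorem. The lower bound only needs one graph with the right
statistics, which we then shuffle. No random tree is constructed.
\item The three graph ensembles of \cite{BGM} are handled at once.
\end{itemize}
On the spectral side, the LDP itself shows that the spectral measures of
truncated operators converge, so unbounded operators never appear.

Several ingredients are borrowed. Pairing half-edges by type is the idea of
\cite{BC15}, and \eqref{eq:I} is a finite-alphabet form of the entropy found
there. Counts of the same kind occur in \cite{Bow,DM}. Our messages are a capped,
non-backtracking variant of Weisfeiler--Leman color refinement, which describes
the universal cover \cite{Ang}. Rewirings that preserve refinement colors are
used in \cite{SSSS,PM} to define random graph models. Lemma \ref{le:shuffle}
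combines the switchings of \cite{McK} with the Fisher--Yates shuffle. The matrix
truncations follow \cite{BC14,BGM}.

Rate functions are unique, so ours equal those of \cite{BGM}. We do not rederive
the expressions by random labelings given there (see however Remark
\ref{rk:closed}), nor the results on edge-rooted and traffic distributions.

\subsection{Organization of the paper}

Section \ref{sec:entropy} defines the messages and the entropy, and states the
LDP for marked graphs. Section \ref{sec:proof} proves it. Theorems \ref{th:HT}
and \ref{th:deg} are deduced in Section \ref{sec:ESD}.

\section{Entropy for marked graphs}\label{sec:entropy}

\subsection{Marked graphs}

\paragraph{Local topology}
Let $\cZ$ be a Polish space with a continuous involution $z\mapsto z^*$. A marked
graph is a simple locally finite graph in which each ordered pair of neighbors
$v\sim u$ has a mark $\xi(v,u)\in\cZ$, with $\xi(u,v)=\xi(v,u)^*$. Let $\cG$ be
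the set of connected marked graphs with a root $o$, up to isomorphism. We write
$g_n\to g$ if, for each radius, the balls around the roots are eventually
isomorphic through maps under which the marks converge. This makes $\cG$ a Polish
space. Let $\cG_h$ consist of the graphs equal to their ball of radius $h$, and
let $\mu_h\in\cP(\cG_h)$ be the law of that ball under $\mu\in\cP(\cG)$. For a
finite graph $G$, the neighborhood distribution $U(G)$ is the law of the
component of a uniform vertex, rooted at this vertex.

\paragraph{Random graphs}
Let $\Lambda_n$ be finite $*$-invariant measures on $\cZ$ converging weakly to a
finite measure $\Lambda$. The graph $G_n$ has vertex set $[n]$. Independently for
$u<v$, the edge $\{u,v\}$ is present with $\xi(u,v)\in B$ with probability
$\Lambda_n(B)/n$.

Split $\cZ$ into finitely many clopen sets $\cZ_b$, called colors, which are
permuted by $*$. The colored degree of $v$ is the vector
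$(\#\{u\sim v:\xi(v,u)\in\cZ_b\})_b$. We condition $G_n$ on an event $\cE_n$ of
one of three kinds.
\begin{enumerate}
\item[(a)] $\cE_n$ is the sure event.
\item[(b)] The average colored degree is $d_n$, where $d_n\to d$.
\item[(c)] The empirical law of the colored degrees is $\pi_n$. Here the $\pi_n$
are carried by a fixed finite set, $\pi_n\to\pi$, and the mean $d$ of $\pi$ has
positive coordinates.
\end{enumerate}
In (b) and (c) we assume that $\Lambda(\cZ_b)>0$ for all $b$ and that some graph
satisfies $\cE_n$. The conditioned graph is then a uniform colored graph subject
to the constraint, with independent marks of laws $\Lambda_n(\cdot\,|\,\cZ_b)$.
In (c), fixing the degree sequence itself would give the same graph up to a
relabeling of the vertices.

\subsection{Messages}

Fix integers $h,K\ge1$. Fix also a finite Borel partition $\Pi$ of $\cZ$, finer
than the colors, whose cells are permuted by $*$ and have $\Lambda$-null
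boundaries. We replace each mark by its cell. Define finite sets
\[
A_1=\Pi,\qquad A_{r+1}=A_r\times\{0,\dots,K\}^{A_r},\qquad A=A_h .
\]
For $\alpha\in A$, let $\alpha|_r$ be its projection to $A_r$, and let
$c(\alpha)=\alpha|_1$. A \emph{star} is a counting measure $\sigma\in\dZ_+^A$.
Let $\sigma|_r$ be its image on $A_r$, and $\sigma!=\prod_\alpha\sigma(\alpha)!$.
For a cell $c$, define $F(c,\sigma)\in A$ by
\[
F(c,\sigma)|_1=c,\qquad
F(c,\sigma)|_{r+1}=\big(F(c,\sigma)|_r,\ K\wedge\sigma|_r\big),
\]
where the minimum is taken coordinatewise. The \emph{messages} $t(v,u)\in A$ of a
marked graph, indexed by ordered pairs of neighbors, are defined by
\begin{equation}\label{eq:mess}
t(v,u)=F\Big(\xi(v,u),\sum_{w\sim u,\ w\ne v}\delta_{t(u,w)}\Big).
\end{equation}
This system has \emph{exactly one solution on every graph}. Indeed, it prescribes
$t|_1$ and expresses $t|_{r+1}$ in terms of $t|_r$. In words, $t(v,u)$ records
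what $v$ sees through $u$ up to depth $h$, with multiplicities capped at $K$.

The star of $v$ is $\sigma(v)=\sum_{u\sim v}\delta_{t(v,u)}$. It determines the
colored degree of $v$, and depends only on the ball of radius $h$ around $v$. If
$t(v,u)=\alpha$, then \eqref{eq:mess} for the reversed pair reads
\begin{equation}\label{eq:reply}
t(u,v)=\Phi(\sigma(v),\alpha),\qquad\text{where }
\Phi(\sigma,\alpha)=F(c(\alpha)^*,\sigma-\delta_\alpha).
\end{equation}
For a law $q$ on stars, put
\[
x_q(\alpha,\beta)=\sum_\sigma q(\sigma)\,\sigma(\alpha)\,
\IND\{\Phi(\sigma,\alpha)=\beta\}.
\]
Call $q$ \emph{balanced} if the matrix $x_q$ is finite and symmetric. The
\emph{census} of a graph on $[n]$ is the empirical law $q$ of its stars. It is
balanced, since $nx_q(\alpha,\beta)$ counts the pairs $(v,u)$ with
$t(v,u)=\alpha$ and $t(u,v)=\beta$. Call $q$ \emph{feasible} if, under $q$, the
colored degree has mean $d$ in case (b), or law $\pi$ in case (c). In case (a)
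every $q$ is feasible.

\subsection{Definition of the entropy and the LDP}

With $0\ln0=0$, set
\[
\Theta(q)=\sum_\sigma q(\sigma)\ln\big(q(\sigma)\,\sigma!\big),\qquad
\Psi(x)=\frac{\Lambda(\cZ)}2-\frac12\sum_{\alpha,\beta}x(\alpha,\beta)
\Big(\ln\big(x(\alpha,\beta)\Lambda(c(\alpha))\big)-1\Big).
\]
Both take values in $(-\infty,\infty]$. Note that $\Theta(q)+|A|$ is the relative
entropy of $q$ with respect to $\mathrm{Poi}(1)^{\otimes A}$. Define
\begin{equation}\label{eq:I}
I_{K,\Pi}(q)=\Theta(q)+\Psi(x_q)\quad\text{if $q$ is balanced and feasible},
\qquad I_{K,\Pi}(q)=\infty\quad\text{otherwise}.
\end{equation}
For $\mu\in\cP(\cG_h)$, let $\mu^{K,\Pi}$ be the law of $\sigma(o)$. Say that
$\Pi$ is \emph{adapted} to $\mu$ if $\mu$-almost surely no mark lies on the
boundary of a cell. The entropy is
\begin{equation}\label{eq:Sigma}
\Sigma_h(\mu)=\sup_{K\ge1,\ \Pi\text{ adapted}}I_{K,\Pi}(\mu^{K,\Pi})
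\quad\text{if $\mu$ is carried by trees},\qquad
\Sigma_h(\mu)=\infty\quad\text{otherwise}.
\end{equation}

\begin{theorem}[LDP for the neighborhood distribution]\label{th:local}
The number $\kappa=\inf\Sigma_h$ is finite and does not depend on $h$.
Conditionally on $\cE_n$, $U(G_n)_h$ and $U(G_n)$ satisfy LDPs with speed $n$ and
good rate functions $\Sigma_h-\kappa$ and
$\Sigma(\mu)=\sup_h\Sigma_h(\mu_h)-\kappa$. In cases {\rm(a)} and {\rm(c)} these
functions have a unique minimizer.
\end{theorem}

Cases (a), (b) and (c) contain the LDPs for neighborhood distributions in
Theorems 2.5, 2.1 and 2.4 of \cite{BGM}. Only case (a) is needed for Theorem
\ref{th:HT}.

\section{Proof of Theorem \ref{th:local}}\label{sec:proof}

Throughout, $h$ is fixed and $\dP$ is the \emph{unconditioned} law of $G_n$. We
write $\|\cdot\|$ for the $\ell^1$ norm, which metrizes the weak topology on laws
of stars.

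\subsection{Sparsity}

Let $D=\sup_n\Lambda_n(\cZ)$ and $C\ge\max(3,e^2D)$. Let $\cD_C$ be the event
that every non-empty $S\subset[n]$ meets at most $Cn/\ln(en/|S|)$ edges. Such a
graph has at most $Cn$ edges, hence at most $2Cn/R$ vertices of degree above $R$.
Therefore, uniformly in $n$ and over the graphs in $\cD_C$:
\begin{enumerate}
\item[(S1)] the empirical degree laws are uniformly integrable;
\item[(S2)] the proportion of vertices within distance $h$ of a set $S$ tends to
$0$ with $|S|/n$.
\end{enumerate}

\begin{lemma}\label{le:sparse}
\begin{enumerate}
\item[(i)] $\dP(\cD_C^c)\le e^{-(C/2-1)n}$.
\item[(ii)] For each $\delta>0$,
$\frac1n\ln\dP\big(U(G_n)_h(\text{non-trees})\ge\delta\big)\to-\infty$.
\item[(iii)] The sequence $U(G_n)_h$ is exponentially tight.
\end{enumerate}
\end{lemma}

\begin{proof}
A binomial variable $X$ satisfies $\dP(X\ge y)\le(e\,\dE X/y)^y$ for all $y>0$.

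(i) Let $\ell=\ln(en/|S|)\ge1$. The number of edges meeting $S$ has mean at most
$Dne^{1-\ell}$. It exceeds $Cn/\ell$ with probability at most
$(\ell e^{-\ell})^{Cn/\ell}\le e^{-Cn/2}$. Sum over $S$.

(ii) Call a cycle short if its length is at most $2h+1$. The expected number of
families of $k$ vertex-disjoint short cycles is at most
$(\sum_{j\le2h+1}D^j)^k/k!$. This is superexponentially small for
$k=\lceil\eps n\rceil$. If there is no such family, the vertices of a maximal one
form a set $S$ which meets every short cycle, and $|S|\le(2h+1)\eps n$. The ball
of radius $h$ around $v$ is then a tree unless $v$ is within distance $h$ of $S$.
Apply (S2) with $\eps$ small, then (i) with $C\to\infty$.

(iii) The measures $\Lambda_n$ are tight. By the binomial bound there are compact
$*$-invariant sets $\cZ^{(j)}$ such that, with probability at least
$1-e^{-(C+j)n}$, at most $n/j$ edges have their mark outside $\cZ^{(j)}$. Suppose
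that this holds for all $j\ge1$, and that $\cD_C$ holds. At most $(2C+2)n/j$
vertices meet such an edge or have degree above $j$. The balls that avoid these
vertices lie in a compact subset of $\cG_h$ depending only on $j$. By (S2),
$U(G_n)_h$ lies in a tight set depending only on $C$.
\end{proof}

\subsection{Counting graphs with given stars}

Fix $K$ and $\Pi$. In this subsection and the next, graphs have their marks in
$\Pi$. Let $\sigma_1,\dots,\sigma_n$ be stars, with empirical law $q$. Give
vertex $v$ a set of distinguishable half-edges, of which $\sigma_v(\alpha)$ have
\emph{label} $\alpha$. Such a half-edge has \emph{type}
$(\alpha,\Phi(\sigma_v,\alpha))$, so there are $nx_q(\alpha,\beta)$ half-edges of
type $(\alpha,\beta)$. A pairing of all half-edges is \emph{proper} if it matches
each type $(\alpha,\beta)$ with the opposite type $(\beta,\alpha)$. It is
\emph{simple} if it creates no loop and no multiple edge. A simple proper pairing
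defines a marked graph: put $\xi(v,u)=c(\alpha)$, where $\alpha$ labels the
half-edge at $v$ that leads to $u$.

\begin{lemma}[Pairings]\label{le:pair}
The graphs so obtained are exactly those with stars $\sigma_1,\dots,\sigma_n$.
Each is obtained $\prod_v\sigma_v!$ times.
\end{lemma}

\begin{proof}
Properness says that the labels satisfy \eqref{eq:reply}, which is
\eqref{eq:mess}. By uniqueness they are the messages, so $\sigma(v)=\sigma_v$.
Conversely, take a graph with these stars. To obtain it we must assign, for all
$v$ and $\alpha$, the half-edges at $v$ with label $\alpha$ to the edges with
$t(v,u)=\alpha$. Any such assignment gives a simple proper pairing.
\end{proof}

Suppose that some graph with at most $Cn$ edges has these stars. A pair of
distinct opposite types with $m$ half-edges each can be matched in $m!$ ways. A
type $(\alpha,\alpha)$ with $m$ half-edges can be matched in $(m-1)!!$ ways. By
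Stirling's formula, the number of proper pairings is
\[
\exp\Big(\frac12\sum_{\alpha,\beta}nx_q(\alpha,\beta)
\big(\ln(nx_q(\alpha,\beta))-1\big)+O(\ln n)\Big).
\]
Each graph with these stars has probability
$e^{-n\Lambda(\cZ)/2+o(n)}\prod_{\alpha,\beta}
(\Lambda_n(c(\alpha))/n)^{nx_q(\alpha,\beta)/2}$. Let $p\in[0,1]$ be the fraction
of proper pairings that are simple. Let $\Psi_n$ be $\Psi$ with
$\Lambda_n(c(\alpha))$ in place of $\Lambda(c(\alpha))$. Lemma \ref{le:pair}
gives the formula on which the proof rests:
\begin{equation}\label{eq:count}
\dP\big(\sigma(v)=\sigma_v\text{ for all }v\big)
=p\;e^{-n\Psi_n(x_q)+o(n)}\prod_{v=1}^n\frac1{\sigma_v!}.
\end{equation}
The term $o(n)$ is uniform for given $C$.

\begin{lemma}[Shuffling]\label{le:shuffle}
If all degrees are at most $\Delta$ and one proper pairing is simple, then
$p\ge n^{-O(1)}$, with a constant depending only on $\Delta$ and $|A|$.
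\end{lemma}

\begin{proof}
Start from the simple pairing, and go through the half-edges type by type,
freezing them in pairs. Let $a$ be the first unfrozen half-edge and $a'$ its
partner. Choose an unfrozen $b\ne a$ of the type opposite to that of $a$, with
partner $b'$. Replace the pairs $aa'$ and $bb'$ by $ab$ and $a'b'$, doing nothing
if $b=a'$. Then freeze $a$ and $b$. The pairing stays proper, and different
sequences of choices have different outcomes. For a type with $m$ half-edges the
successive numbers of choices are $m,m-1,\dots,1$, or $m-1,m-3,\dots,1$ if the
type is its own opposite.

The choice $b=a'$ keeps the pairing simple. So does any $b$ such that the
vertices of $a$ and $b$ are neither equal nor adjacent, and likewise for $a'$ and
$b'$. This excludes at most $R=2\Delta(\Delta+1)$ choices. Hence, out of $k$
choices, at least $\max(1,k-R)$ preserve simplicity. Each type therefore costs a
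factor at most $m^R\le(\Delta n)^R$.
\end{proof}

\subsection{Large deviations for the census}

Write $I=I_{K,\Pi}$. By Lemma \ref{le:shuffle}, a lower bound only requires one
graph with approximately the right census.

\begin{lemma}[One graph]\label{le:seed}
Let $I(q)<\infty$ and $\delta>0$. For large $n$ there is a graph on $[n]$ which
satisfies $\cE_n$, has degrees bounded uniformly in $n$, uses only cells of
positive $\Lambda$-measure, and has a census $q_n$ with
\[
\|q_n-q\|<\delta,\qquad\Theta(q_n)+\Psi(x_{q_n})<I(q)+\delta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: we may assume that $q$ has finite support.} In case (c) this is
automatic. Otherwise, $q$ has finite mean on $\dZ_+^A$, hence finite Shannon
entropy, and so $\ln\sigma!$ is $q$-integrable. Recall that the mean of an
integrable random vector in $\dR^m$ is a convex combination of finitely many of
its values \cite{Ric}. Keep $q$ on a large finite set $T$. Replace the rest by a
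measure on a finite subset of $\operatorname{supp}q\setminus T$, with the same
mass and the same contributions to $x_q$ and to $\int\ln\sigma!\,dq$. The new law
is balanced and feasible, and is within $2q(T^c)$ of $q$. The value of $I$
increases by at most $-\sum_{\sigma\notin T}q(\sigma)\ln q(\sigma)$, which is
small.

\emph{Step 2: a finite graph.} Fix a small $\eta>0$. Balance is a linear system
with integer coefficients. Hence there is a balanced law $q'$ with rational
weights such that $q'\le(1+\eta/2)q$, and thus $\|q'-q\|\le\eta$. Choose $N$ such
that $Nq'$ is integral and $Nx_{q'}$ has even entries. Then $N$ stars with
empirical law $q'$ admit a proper pairing. Say that its edges are $(u_i,v_i)$,
$1\le i\le m$. On $[N]\times\dZ/(2m+1)\dZ$, join $(u_i,y)$ to $(v_i,y+i)$ for all
$i$ and $y$, keeping the labels. This pairing is proper. It is simple because the
residues $\pm1,\dots,\pm m$ are distinct and non-zero. By Lemma \ref{le:pair} it
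defines a graph $H$ with census $q'$. Since $\Psi(x_q)<\infty$, $H$ uses only
cells of positive measure.

\emph{Step 3: meeting the constraint.} Place $\lfloor(1-\eta)n/|H|\rfloor$
disjoint copies of $H$ in $[n]$ and leave the other vertices isolated. In case
(a) we stop here. In the other cases, we have $(1-\eta)q'\le(1-\eta/2)q$, so for
large $n$ the copies use no more edges of any color, or vertices of any colored
degree, than $\cE_n$ prescribes. Only $O(\eta n)$ edges are missing. Here and
below, the constants do not depend on $\eta$ or $H$.

In case (b), fix $\Delta$ larger than $\sum_bd(b)$ and than all degrees under
$q$. Add the missing edges one at a time between non-adjacent vertices of degree
less than $\Delta$, using cells of positive measure.

In case (c), assign target degrees with empirical law $\pi_n$, so that the
vertices of the copies already have theirs. The missing half-edges can be grouped
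in pairs: one of color $b$ at some $u$, and one of color $b^*$ at some $u'$,
possibly equal to $u$. There are order $n$ edges of color $b$. So one of them,
$(w',w)$, has no endpoint equal or adjacent to $u$ or $u'$. Replace it by $(u,w)$
and $(w',u')$, with the same mark. This supplies the two half-edges and keeps the
graph simple. Repeat.

In all cases we have changed $O(\eta n)$ edges in a graph whose degrees are
bounded independently of $\eta$. Thus $\|q_n-q\|=O(\eta)$. The function
$q\mapsto\Theta(q)+\Psi(x_q)$ is continuous on the laws carried by the finitely
many stars involved. It remains to take $\eta$ small.
\end{proof}

\begin{proposition}\label{pr:census}
Let $Q_n$ be the census of $G_n$. For every law $q$ on stars and every
$\delta'>0$,
\[
\lim_{\delta\to0}\limsup_n\frac1n\ln\dP(\|Q_n-q\|<\delta,\ \cE_n)\ \le\ -I(q)\
\le\ \liminf_n\frac1n\ln\dP(\|Q_n-q\|<\delta',\ \cE_n).
\]
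\end{proposition}

\begin{proof}
\emph{Upper bound.} By Lemma \ref{le:sparse}(i), we may intersect the event with
$\cD_C$ and let $C\to\infty$ at the end. We may assume that for each $\delta$
this intersection is non-empty for infinitely many $n$. On it, (S1) shows that
$x_q$ is finite and that $x_{Q_n}\to x_q$ uniformly as $\delta\to0$. Hence $q$ is
balanced and feasible. Moreover $\Lambda_n(c)\to\Lambda(c)$ for each cell $c$. So
the lower limit of $\Psi_n(x_{Q_n})$, as $n\to\infty$ and then $\delta\to0$, is
at least $\Psi(x_q)$, also when the latter is infinite.

Now sum \eqref{eq:count}, with $p\le1$, over the sequences of stars concerned.
The product $\prod_v1/\sigma_v!$ is $e^{n|A|}$ times the probability of
$(\sigma_v)$ under iid $\mathrm{Poi}(1)^{\otimes A}$ sampling. By Sanov's theorem
\cite[Theorem 6.2.10]{DZ}, these products sum to at most
$\exp(-n\inf_{\|q'-q\|\le\delta}\Theta(q')+o(n))$. Since $\Theta$ is lower
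semicontinuous, the infimum tends to $\Theta(q)$.

\emph{Lower bound.} Assume $I(q)<\infty$ and take $q_n$ from Lemma \ref{le:seed},
with $\delta<\delta'$. The event $\{Q_n=q_n\}$ is contained in $\cE_n$. There are
$\exp(-n\sum q_n\ln q_n+O(\ln n))$ sequences of stars with empirical law $q_n$.
Each is realized by a relabeling of our graph. By \eqref{eq:count} and Lemma
\ref{le:shuffle},
\[
\dP(Q_n=q_n)=e^{-n(\Theta(q_n)+\Psi(x_{q_n}))+o(n)}\ge e^{-n(I(q)+\delta)+o(n)}.
\qedhere
\]
\end{proof}

\subsection{From the census to the neighborhood distribution}

Fix $\mu\in\cP(\cG_h)$. Take a countable base of open balls of $\cZ$ whose
boundaries are $\Lambda$-null and $\mu$-almost surely contain no mark. Let
$\Pi_k$ be generated by the colors, the first $k$ balls and their images under
$*$. It is adapted to $\mu$, and the cell of each point shrinks to that point.
Write $\nu^k=\nu^{k,\Pi_k}$ and
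\[
O_k=\{\nu\in\cP(\cG_h):\|\nu^k-\mu^k\|<1/k,\ \nu(\text{non-trees})<1/k\}.
\]

\begin{lemma}\label{le:base}
If $\mu$ is carried by trees, each neighborhood of $\mu$ contains $O_k$ for all
large $k$.
\end{lemma}

\begin{proof}
Let $\nu_k\in O_k$. Couple $g\sim\mu$ and $g_k\sim\nu_k$ so that, with
probability tending to one, $g_k$ is a tree, the two roots have the same star,
and all degrees of $g$ are below $k$. On this event no multiplicity reaches the
cap. By induction on $r$, equality of $t|_r$ then forces the corresponding
branches to agree up to depth $r$. Hence $g_k$ is isomorphic to $g$, with
corresponding marks in the same cell of $\Pi_k$. So $g_k\to g$ in probability,
and $\nu_k\to\mu$.
\end{proof}

We claim that, with $O$ ranging over the open neighborhoods of $\mu$,
\begin{equation}\label{eq:weak}
\inf_O\limsup_n\frac1n\ln\dP(U(G_n)_h\in O,\ \cE_n)\le-\Sigma_h(\mu)\le
\inf_O\liminf_n\frac1n\ln\dP(U(G_n)_h\in O,\ \cE_n).
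\end{equation}
The trees form a clopen subset of $\cG_h$. So if $\mu$ is not carried by trees,
the claim follows from Lemma \ref{le:sparse}(ii). Otherwise, note that
$Q_n=(U(G_n)_h)^{K,\Pi}$. If $\Pi$ is adapted, $\sigma(o)$ is locally constant
near $\mu$-almost every graph, so $\nu\mapsto\nu^{K,\Pi}$ is continuous at $\mu$.
The upper bound of Proposition \ref{pr:census} then gives the first inequality.
For the second, take $O_k\subset O$. By the lower bound of that proposition and
Lemma \ref{le:sparse}(ii), the lower limit is at least
$-I_{k,\Pi_k}(\mu^k)\ge-\Sigma_h(\mu)$.

Together with exponential tightness, \eqref{eq:weak} gives both large deviation
bounds for the measures $\dP(U(G_n)_h\in\cdot\,,\ \cE_n)$, and shows that
$\Sigma_h$ has compact level sets. This is the usual covering argument
\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, in which the total mass plays no
role. Applied to the whole space, the bounds give
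$\frac1n\ln\dP(\cE_n)\to-\inf\Sigma_h$. Thus $\kappa$ does not depend on $h$, and
$\kappa=0$ in case (a). To see that $\kappa<\infty$ in the other cases, apply
Proposition \ref{pr:census} with $h=1$ and $\Pi$ the partition into colors. Stars
are then colored degrees, and $I$ is finite at $\bigotimes_b\mathrm{Poi}(d(b))$
in case (b) and at $\pi$ in case (c).

Dividing by $\dP(\cE_n)$ proves the LDP for $U(G_n)_h$. Finally, $\cP(\cG)$ is
the projective limit of the spaces $\cP(\cG_h)$. By the Dawson--G\"artner theorem
\cite[Theorem 4.6.1]{DZ}, LDPs with good rate functions pass to a projective
limit, with the supremum of the rates. This gives the LDP for $U(G_n)$.

\subsection{Uniqueness of the minimizer}

It suffices to treat $\Sigma_h$. Suppose that $\mu\ne\mu'$ are minimizers, and
choose the partitions $\Pi_k$ adapted to both. By Lemma \ref{le:base},
$\mu^k\ne\mu'^k$ for some $k$. So there are a star $\sigma$ and numbers $s<s'$
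such that the events
\[
\cB=\{Q_n(\sigma)\le s\},\qquad\cB'=\{Q_n(\sigma)\ge s'\}
\]
both have conditional probability $e^{-o(n)}$. We show that this contradicts
concentration.

In case (a), the graph with marks in $\Pi_k$ consists of $n$ independent rows,
row $v$ describing the pairs $\{u,v\}$ with $u<v$. If two graphs differ only in
the rows of a set $S$, their stars agree outside the $h$-neighborhoods of $S$. By
(S2), the events $\cB\cap\cD_C$ and $\cB'\cap\cD_C$ are at Hamming distance at
least $\eps n$ for some $\eps>0$. Apply the bounded differences inequality
\cite{McD} to the distance from the first event. It shows that one of the two has
probability at most $e^{-\eps^2n/2}$. With Lemma \ref{le:sparse}(i), this is a
contradiction.

In case (c), use Lemmas \ref{le:pair} and \ref{le:shuffle} with $h=1$ and the
partition into colors. Up to relabeling, our graph is a uniform proper pairing
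with independent marks, conditioned on being simple, an event of probability at
least $n^{-O(1)}$. Define $Q_n$ for all pairings by erasing loops and multiple
edges. Switching two pairs or changing one mark moves $Q_n(\sigma)$ by $O(1/n)$.
Reveal the pairs one at a time, and then the marks. Two possible partners of a
half-edge lead to conditional laws that are coupled by one switch, as in
\cite[Theorem 2.19]{Wor}. So the Doob martingale of $Q_n(\sigma)$ has $O(n)$
increments of size $O(1/n)$. By Azuma's inequality, one of $\cB,\cB'$ is
exponentially unlikely, again a contradiction. Theorem \ref{th:local} is proved.
\qed

\begin{remark}[A closed form]\label{rk:closed}
This remark is not used below; compare \cite[Remark 5.13]{BC15} and \cite{RY}.
Let $\rho$ be the law of the first $h$ generations of the Galton--Watson tree in
which the marks from a vertex to its children form a Poisson process of intensity
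$\Lambda$. Let $\vec\mu=\dE_\mu\sum_{u\sim o}\delta_{(g,o,u)}$, with $g$ cut at
distance $h-1$ from $\{o,u\}$. For finite measures put
$\DKL(\nu|\nu')=\int\ln\frac{d\nu}{d\nu'}\,d\nu-|\nu|+|\nu'|$. Suppose that $\mu$
meets the degree constraint, that $\DKL(\mu|\rho)<\infty$, and that $\vec\mu$ is
invariant under reversal of the root edge. Then
\[
\Sigma_h(\mu)=\DKL(\mu|\rho)-\tfrac12\DKL(\vec\mu\,|\,\vec\rho\,).
\]
Indeed, $r=\rho^k$ is a product of Poisson laws with means
$\Lambda(c(\alpha))a(\alpha)$, where
$a(\alpha)=r\{\sigma:F(c(\alpha),\sigma)=\alpha\}$. Also
$x_r(\alpha,\beta)=\Lambda(c(\alpha))a(\alpha)a(\beta)$ when
$c(\beta)=c(\alpha)^*$. For $q=\mu^k$, the terms in $\ln a$ cancel in
$\DKL(q|r)-\frac12\DKL(x_q|x_r)$ because $x_q$ is symmetric, and what remains is
$I_{k,\Pi_k}(q)$. The proof of \eqref{eq:weak} shows that this tends to
$\Sigma_h(\mu)$. The two relative entropies converge because the underlying
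$\sigma$-fields increase to the Borel ones.
\end{remark}

\section{Large deviations for the ESD}\label{sec:ESD}

Let $\dL$ be the L\'evy distance, a complete metric for $\cP(\dR)$. Hermitian
matrices $M,M'$ of size $n$ satisfy \cite[Theorem A.43 and Corollary A.41]{BS}
\begin{equation}\label{eq:pert}
\dL(L_M,L_{M'})\le\frac1n\operatorname{rank}(M-M'),\qquad
\dL(L_M,L_{M'})^3\le\frac1n\operatorname{tr}(M-M')^2 .
\end{equation}

\subsection{Contraction and truncation}

\begin{lemma}\label{le:contr}
Let $X_n$ satisfy an LDP on a metric space $\cX$, with speed $n$ and good rate
function $\Sigma$. Let $f_j:\cX\to\cP(\dR)$ be continuous, and let
$W_n\in\cP(\dR)$ be random. Assume that for all $\delta>0$,
\begin{equation}\label{eq:approx}
\lim_{j\to\infty}\limsup_n\frac1n\ln\dP\big(\dL(W_n,f_j(X_n))>\delta\big)=-\infty.
\end{equation}
Then $f=\lim_jf_j$ exists on $\{\Sigma<\infty\}$, and $W_n$ satisfies an LDP with
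speed $n$ and good rate function $J(p)=\inf\{\Sigma(\mu):f(\mu)=p\}$. If $\Sigma$
has a unique minimizer, so does $J$.
\end{lemma}

\begin{proof}
Fix $T,\delta>0$. For large $i,j$, \eqref{eq:approx} shows that $X_n$ falls in
the open set $\{\dL(f_i,f_j)>2\delta\}$ with probability at most
$e^{-(T+1)n+o(n)}$. By the lower bound of the LDP, this set misses
$\{\Sigma\le T\}$. So $(f_j)$ is uniformly Cauchy, hence uniformly convergent, on
each level set. This and \eqref{eq:approx} are the hypotheses of the extended
contraction principle \cite[Theorem 4.2.23]{DZ}, whose conclusion is the stated
LDP. Since $f$ is continuous on the compact level sets, the infimum defining $J$
is attained when finite. The last claim follows.
\end{proof}

Consider graphs with complex marks, the involution being conjugation. Set
\[
w(v)=\sum_{u\sim v}|\xi(v,u)|,\qquad\chi_k(v)=1\wedge(k+1-w(v))_+,\qquad
M^k(v,u)=\chi_k(v)\,\xi(v,u)\,\chi_k(u).
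\]
The operator $M^k$ is Hermitian with absolute row sums at most $k+1$, so its norm
is at most $k+1$. For $\mu\in\cP(\cG)$, let $L^k_\mu$ be the expectation of the
spectral measure of $M^k$ at the root. It is carried by $[-k-1,k+1]$, and its
moments are integrals of bounded continuous functions on $\cG$. Hence
$\mu\mapsto L^k_\mu$ is continuous.

For a finite graph $G$, let $M_G=(\xi(v,u))$ be its weighted adjacency matrix.
Then $L^k_{U(G)}$ is the ESD of $M^k$, and $M_G-M^k$ is supported on the rows and
columns where $w>k$. By \eqref{eq:pert},
\[
\dL(L_{M_G},L^k_{U(G)})\le2\,U(G)(w(o)\ge k).
\]
The closed sets $\{\mu:\mu(w(o)\ge k)\ge\delta/2\}$ decrease to the empty set, so
the infimum of a good rate function over them tends to infinity. Thus, whenever
$U(G_n)$ satisfies an LDP with a good rate function,
\begin{equation}\label{eq:trunc}
\lim_{k\to\infty}\limsup_n\frac1n\ln
\dP\big(\dL(L_{M_{G_n}},L^k_{U(G_n)})>\delta\big)=-\infty
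\qquad\text{for all }\delta>0 .
\end{equation}

\subsection{Proof of Theorem \ref{th:deg}}

Apply case (c) of Theorem \ref{th:local} with one color, $\cZ=\dC$ and
$\Lambda_n=\gamma$. By \eqref{eq:trunc}, Lemma \ref{le:contr} applies with
$f_k(\mu)=L^k_\mu$. The rate function is
$J_{\gamma,\pi}(p)=\inf\{\Sigma(\mu):\lim_kL^k_\mu=p\}$. \qed

\subsection{Proof of Theorem \ref{th:HT}}

Choose $\eps_j\downarrow0$ with $\Lambda(|z|=\eps_j)=0$, and put $\eps_0=\infty$.
Give $\cZ^j=\{|z|>\eps_j\}$ the Polish topology of the disjoint union of the
annuli $\{\eps_i<|z|\le\eps_{i-1}\}$, $i\le j$. By (H1), $n\gamma_n$ converges
weakly to $\Lambda$ on $\cZ^j$. Let $G_n^j$ be the graph of the off-diagonal
entries of $Y_n$ that lie in $\cZ^j$. By case (a) of Theorem \ref{th:local},
$U(G^j_n)$ satisfies an LDP whose good rate function $\Sigma^j$ has a unique
zero.

Since $\cZ^j$ is clopen in $\cZ^{j+1}$, erasing the edges with marks outside
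$\cZ^j$ is a continuous operation. It sends $U(G_n^{j+1})$ to $U(G^j_n)$. By the
Dawson--G\"artner theorem, $X_n=(U(G^j_n))_{j\ge1}$ satisfies an LDP on the
projective limit, with good rate function
$\Sigma_\Lambda(\mu)=\sup_j\Sigma^j(\mu^j)$ for $\mu=(\mu^j)_{j\ge1}$. This
function again has a unique zero.

Write $M_j=M_{G^j_n}$. By \eqref{eq:trunc} there is $k_j$ such that the
continuous map $f_j(\mu)=L^{k_j}_{\mu^j}$ satisfies
\[
\limsup_n\frac1n\ln\dP\big(\dL(L_{M_j},f_j(X_n))>1/j\big)\le-j .
\]
It remains to compare $M_j$ with $Y_n$. Put
$T=\sum_{u<v}|Y_{uv}|^2\IND\{|Y_{uv}|\le\eps_j\}$ and
$N=\#\{v:|Y_{vv}|>\eps_j\}$. The matrix $Y_n-M_j$ consists of the entries of
modulus at most $\eps_j$ and of a diagonal part of rank $N$. By \eqref{eq:pert},
\[
\dL(L_{Y_n},L_{M_j})\le(2T/n+\eps_j^2)^{1/3}+N/n .
\]
We have $\dP(N\ge\delta n)\le2^n\max_v\dP(|Y_{vv}|>\eps_j)^{\delta n}$, which is
superexponentially small by (H2). Chernoff's bound with parameter $\eps_j^{-2}$,
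and the inequality $e^y\le1+2y$ on $[0,1]$, give
\[
\frac1n\ln\dP(T\ge\delta n)\le
-\frac1{\eps_j^2}\Big(\delta-n\int_{|z|\le\eps_j}|z|^2\,d\gamma_n\Big).
\]
By (H2), the right side tends to $-\infty$ as $n\to\infty$ and then $j\to\infty$.
Hence \eqref{eq:approx} holds for $W_n=L_{Y_n}$. Lemma \ref{le:contr} proves the
theorem, with
\[
J_\Lambda(p)=\inf\{\Sigma_\Lambda(\mu):\lim\nolimits_jf_j(\mu)=p\}. \tag*{\qed}
\]

\end{document}
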